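\documentclass[11pt,a4paper]{article}

\usepackage{amssymb, amsmath}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}[1]{
  \trivlist \item[\hskip \labelsep{\it #1}]}{\hfill\mbox{$\square$}
  \endtrivlist}

\title{On the minimum of a positive polynomial over the standard simplex: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the lower bound of Jeronimo and Perrucci for the minimum of an integer polynomial which is positive on the standard simplex of $\R^k$, in a slightly stronger form. The minimum is bounded from below by a positive algebraic integer of controlled degree whose conjugates are easy to estimate. The proof uses no deformation, no resultant and no induction on $k$.
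\end{abstract}

\section{Introduction}

The size of a certificate of positivity for a polynomial usually depends on how close the polynomial comes to vanishing on the set under study. This is the case, for instance, in the effective versions of P\'olya's theorem (see \cite{dLS96}, \cite{PR01}). To estimate this size from the input alone, one needs a lower bound for the minimum which is known in advance.

This note deals with a polynomial $P\in\Z[X_1,\dots,X_k]$ which is positive on the standard simplex $\Delta_k=\{x\in\R^k_{\ge0}\mid x_1+\dots+x_k\le1\}$, and with bounds in terms of $k$, the degree $d$ of $P$ and the bitsize $\tau$ of its coefficients.

Canny's gap theorem (\cite{Can87}) gives such a bound when the critical equations are non-degenerate. Basu, Leroy and Roy (\cite{BLR}) obtained an explicit bound for arbitrary $P$, which Jeronimo and Perrucci (\cite{JP10}) improved to inequality (\ref{JP}) below. The proof in \cite{JP10} deforms the critical equations, estimates normal forms, traces and a characteristic polynomial in a quotient algebra over $\C(t)$, passes to the limit $t\to0$, and treats the boundary by induction. Later proofs of related bounds combine a deformation with height estimates for resultants. These include \cite{EMT10}, whose bound is sharper than the ones below when $d$ and $\tau$ are large compared with $k$, and \cite{JPT13}, which covers basic closed semialgebraic sets.

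We obtain the theorem of \cite{JP10}, with a better constant, from the vanishing of the derivative at a minimum and the fact that a nonzero algebraic integer has norm at least $1$ in absolute value.

\begin{theorem}\label{main}
Let $k,d,\tau$ be positive integers. If $P\in\Z[X_1,\dots,X_k]$ has degree at most $d$ and coefficients of bitsize at most $\tau$, and is positive on $\Delta_k$, then
\begin{equation}\label{new}
\min_{\Delta_k}P\ \ge\ \left(2^\tau\binom{d+k}{k+1}\right)^{-d^{k+1}}.
\end{equation}
In particular,
\begin{equation}\label{JP}
\min_{\Delta_k}P\ \ge\ 2^{-(\tau+1)d^{k+1}}d^{-(k+1)d^k}\binom{d+k}{k+1}^{-d^k(d-1)}\ \ge\ 2^{-(\tau+1)d^{k+1}}d^{-(k+1)d^{k+1}}.
\end{equation}
\end{theorem}

Our approach is to minimize, instead of $P$, the quotient $F(x)/\|x\|^d$, where $F$ is the homogenization of $P$ and $\|\cdot\|$ is the $\ell^{d+1}$-norm. The critical equations have the form $\partial F/\partial X_i=\lambda X_i^d$. Since their two sides have different degrees, $\lambda$ can be removed by rescaling the minimizer. The resulting equations are monic over $\Z$, so the rescaled point has algebraic integer coordinates, and its $\ell^{d+1}$-norm is $d$ times the minimum of the quotient.

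Several ingredients come from earlier work. The sum of $(d+1)$-th powers is the perturbation used in \cite{JP10}, and reduction to monomials with exponents less than $d$ is used there too (see also \cite[Chapter 12]{BPR}). Critical points of a form on an $\ell^p$-sphere are Lim's $\ell^p$-eigenvectors (\cite{Lim05}); on the nonnegative orthant they were studied for $p=2$ and $p=d$ by Song and Qi (\cite{SQ16}). Our estimate for the conjugates is the Gershgorin argument, which Qi applied to tensors (\cite{Qi05}). Bounding an algebraic integer from below through its conjugates is Liouville's classical method, which also underlies the separation bound of \cite{BFMS}. What we add is the choice $p=d+1$ together with the rescaling, which makes this method directly applicable however degenerate $P$ may be.

\section{A lower bound for the minimum}

Fix an integer $d\ge2$. For a polynomial $G$, we write $L(G)$ for the sum of the absolute values of its coefficients and $\partial_iG$ for $\partial G/\partial X_i$. For a real vector $x$ with any number of coordinates, we set
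$$\|x\|=\Big(\sum_i|x_i|^{d+1}\Big)^{1/(d+1)}.$$

\subsection{Estimates for the solutions of a monic system}

\begin{lemma}\label{monic}
Let $M\ge1$, and let $G_1,\dots,G_n\in\Z[X_1,\dots,X_n]$ be forms of degree $d-1$, possibly zero, with $L(G_i)\le M$. If $y\in\C^n$ satisfies
\begin{equation}\label{system}
y_i^d=G_i(y)\qquad(1\le i\le n),
\end{equation}
then $|y_j|\ge M^{1-d^n}$ for every nonzero coordinate $y_j$.
\end{lemma}

\begin{proof}{Proof.}
By (\ref{system}), a monomial in $y_1,\dots,y_n$ having an exponent at least $d$ is an integer combination of monomials of lower total degree. Hence the ring $\Z[y_1,\dots,y_n]$ is generated, as an abelian group, by the $d^n$ monomials with all exponents less than $d$. It follows that the $y_i$ are algebraic integers and that $K=\Q[y_1,\dots,y_n]$ is a number field of degree at most $d^n$.

Let $\sigma:K\to\C$ be an embedding and $r=\max_i|\sigma(y_i)|$. Applying $\sigma$ to the equation in (\ref{system}) whose index attains this maximum, we get $r^d\le Mr^{d-1}$, so $r\le M$.

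If $y_j\ne0$, the product of the numbers $\sigma(y_j)$ over all embeddings is a nonzero integer. One factor is $y_j$, and there are at most $d^n-1$ others. Therefore $1\le|y_j|\,M^{d^n-1}$.
\end{proof}

\subsection{Obtaining the bound on an orthant}

\begin{proposition}\label{orthant}
Let $M\ge1$, and let $F\in\Z[X_1,\dots,X_n]$ be a form of degree $d$ with $L(\partial_iF)\le M$ for every $i$. If the function $F(x)/\|x\|^d$ has a local minimum on $\R^n_{\ge0}\setminus\{0\}$ with value $m>0$, then
$$d\,m\ \ge\ M^{1-d^n}.$$
\end{proposition}

\begin{proof}{Proof.}
The function is invariant under positive dilations, so we may choose the local minimizer $y$ with
$$\|y\|=d\,m.$$
On the orthant, $F(x)-m\|x\|^d$ is nonnegative near $y$ and vanishes at $y$. If $y_i>0$, its $i$th partial derivative at $y$ is therefore zero, that is,
$$\partial_iF(y)=\frac{d\,m}{\|y\|}\,y_i^d=y_i^d.$$
Thus $y$ satisfies (\ref{system}), with $G_i=\partial_iF$ when $y_i>0$ and $G_i=0$ when $y_i=0$. Taking any $j$ with $y_j>0$, Lemma \ref{monic} gives $d\,m=\|y\|\ge y_j\ge M^{1-d^n}$.
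\end{proof}

\subsection{Proof of the main result}

The cone over $\Delta_k$ is cut out of an orthant by one inequality. We apply Proposition \ref{orthant} in $k+1$ or in $k$ variables, according to whether or not this inequality is strict at a minimizer.

\begin{proof}{Proof of Theorem \ref{main}.}
Set $B=\binom{d+k}{k+1}$ and $M=2^\tau B$. Since $B=\prod_{j=1}^{k+1}\frac{d-1+j}{j}\le d^{k+1}$, we have
$$B^{d^{k+1}}\ \le\ d^{(k+1)d^k}B^{d^k(d-1)}\ \le\ d^{(k+1)d^{k+1}},$$
so (\ref{JP}) follows from (\ref{new}). If $d=1$, the minimum of $P$ is its value at a vertex, which is a positive integer, and (\ref{new}) holds. From now on $d\ge2$. Then $B\ge d+k$, and so $M\ge2(d+k)$.

Let $F(X_0,\dots,X_k)=X_0^d\,P(X_1/X_0,\dots,X_k/X_0)$. There are $\binom{d+k}{k}$ monomials of degree $d$ in $k+1$ variables and, by symmetry, the average exponent of $X_i$ in them is $d/(k+1)$. Hence
$$L(\partial_iF)\ \le\ 2^\tau\,\frac{d}{k+1}\binom{d+k}{k}=M\qquad(0\le i\le k).$$
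Let $C$ be the cone of all positive multiples of the points $(1,x)$ with $x\in\Delta_k$. By homogeneity and compactness, $F/\|\cdot\|^d$ attains a minimum $m>0$ on $C$, at a point $(1,z)$ with $z\in\Delta_k$. For every $x\in\Delta_k$,
$$P(x)=F(1,x)\ \ge\ m\,\|(1,x)\|^d\ \ge\ m,$$
so it is enough to prove that $m\ge M^{-d^{k+1}}$.

Suppose first that $z_1+\dots+z_k<1$. Then $C$ coincides with $\R^{k+1}_{\ge0}$ near $(1,z)$, so Proposition \ref{orthant} gives $d\,m\ge M^{1-d^{k+1}}$. As $M\ge d$, we are done.

Suppose now that $z_1+\dots+z_k=1$. The form
$$\widetilde F(X_1,\dots,X_k)=F(X_1+\dots+X_k,X_1,\dots,X_k)$$
is positive on $\R^k_{\ge0}\setminus\{0\}$; let $\widetilde m>0$ be the minimum of $\widetilde F/\|\cdot\|^d$ on this set. The derivative $\partial_i\widetilde F$ is obtained by substituting $X_1+\dots+X_k$ for $X_0$ in $\partial_0F+\partial_iF$, so $L(\partial_i\widetilde F)\le2k^{d-1}M\le M^d$. Proposition \ref{orthant}, with $n=k$ and with $M^d$ in place of $M$, gives $d\,\widetilde m\ge M^{d-d^{k+1}}$. Since $\|z\|\ge\max_iz_i\ge1/k$, we have $\|(1,z)\|\le1+\|z\|\le(k+1)\|z\|$. Therefore
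$$m=\frac{\widetilde F(z)}{\|(1,z)\|^d}\ \ge\ \frac{\widetilde m}{(k+1)^d}\ \ge\ \frac1d\Big(\frac{M}{k+1}\Big)^dM^{-d^{k+1}}\ \ge\ M^{-d^{k+1}},$$
where the last step uses $M\ge2(k+1)$ and $2^d\ge d$.
\end{proof}

\section{An example}

We illustrate the construction on a polynomial with infinitely many minimizers, the kind of degeneracy which the deformation in \cite{JP10} is designed to handle.

\begin{example}
Let $k\ge2$, $d=2$, $S=X_1+\dots+X_k$ and $P=1-2S+2S^2$. The minimum of $P$ on $\Delta_k$ is $1/2$, and it is attained on the whole section $S=1/2$.

Here $F=X_0^2-2X_0S+2S^2$. For a fixed value of $S$, the norm $\|(1,x)\|$ is largest exactly when at most one $x_i$ is nonzero. So $m$ is the minimum of $(1-2s+2s^2)(1+s^3)^{-2/3}$ on $[0,1]$, and comparison with $s=1/2$ shows that it is not attained at an endpoint. Up to a permutation of $X_1,\dots,X_k$, the rescaled minimizer is thus $y=(y_0,y_1,0,\dots,0)$, where $y_0>y_1>0$ and
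$$y_0^2=2y_0-2y_1,\qquad y_1^2=4y_1-2y_0.$$
Eliminating $y_1$ gives $y_0^3-4y_0^2+12y_0-8=0$, which exhibits $y_0\approx0.860$ as an algebraic integer. Then $y_1\approx0.490$ and $m=\|y\|/2\approx0.455$.
\end{example}

\end{document}
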